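# A short proof of the Feldman–Knörrer–Trubowitz theorem on insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz proved that the connected amputated Green's functions of a weakly coupled fermionic insulator are analytic in the interaction, with decay estimates that are explicit in the gap. We give a short, self-contained proof of the full theorem. Convergence follows from one induction: an interacting moment of $n$ fields is a coefficient in a product of $n$ factors, and each factor costs at most $1+1+\frac12+\frac12=3$. The induction needs only the decay of the covariance and a bound on its ordinary minors. We obtain that bound from the singular values of a triangular matrix.

## 1. Introduction

### The theorem

Fix natural numbers $r,r_0$. Let $U\not\equiv0$ be a smooth, compactly supported function on $\mathbb R^d$ with $0\le U\le1$. Let $e$ be real and $r+d+1$ times differentiable, with bounded derivatives on $\operatorname{supp}U$. Assume that $e\ge\mu$ on $\operatorname{supp}U$, where $0<\mu<\frac12$. Put $E=\max\{1,\sup_{\operatorname{supp}U}|e|\}$ and

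$$
g=\int_{\operatorname{supp}U}\frac{d\mathbf k}{|e(\mathbf k)|},\qquad
\gamma=\max\Big\{1,\Big(\int U(\mathbf k)\log\frac{E}{|e(\mathbf k)|}\,d\mathbf k\Big)^{1/2}\Big\}.
$$

Write $x=(t,\mathbf x,\sigma)\in\mathcal X=\mathbb R\times\mathbb R^d\times\{\uparrow,\downarrow\}$. The covariance is the Fourier transform of $U(\mathbf k)/(ik_0-e(\mathbf k))$. Integrating over $k_0$, with the usual convention $t-t'\to0^-$ at equal times, gives

$$
c(x,x')=-\delta_{\sigma\sigma'}\,\mathbf 1_{t>t'}\int\frac{d\mathbf k}{(2\pi)^d}\,U(\mathbf k)\,e^{-(t-t')e(\mathbf k)+i\mathbf k\cdot(\mathbf x-\mathbf x')}.\tag{1}
$$

Set $\mathcal B=\mathcal X\times\{0,1\}$, $\psi(x,0)=\psi(x)$ and $\psi(x,1)=\bar\psi(x)$. Let $C$ be the skew-symmetric kernel on $\mathcal B$ with $C((x,0),(x',1))=c(x,x')$ that vanishes when the two last indices agree. The interaction is

$$
V(\psi)=\int V_0(x_1,y_1,x_2,y_2)\,\bar\psi(x_1)\psi(y_1)\bar\psi(x_2)\psi(y_2),
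$$

where $V_0$ is antisymmetric in the $x$'s and in the $y$'s. Define kernels $G_{2n,p}$ with the same antisymmetry by

$$
\log\frac{\int e^{\lambda V(\phi+\psi)}d\mu_C(\psi)}{\int e^{\lambda V(\psi)}d\mu_C(\psi)}=\sum_{p\ge1}\lambda^p\mathcal G_p,\qquad
\mathcal G_p=\sum_{n\ge1}\int G_{2n,p}\prod_{i=1}^n\bar\phi(x_i)\phi(y_i).\tag{2}
$$

Kernels are measured in the norm

$$
|f|_{1,\infty}=\max_j\sup_{z_j}\int|f(z_1,\dots,z_m)|\prod_{i\ne j}dz_i .
$$

They may contain delta functions, in which case the integral means total variation.

As in [1], $G_{2n,p}$ is the finite sum of the connected graphs with $p$ vertices and $2n$ external legs. If $|V_0|_{1,\infty}<\infty$, each graph is absolutely integrable once one external argument is fixed: use the $L^1$ norm of $C$ on a spanning tree and the supremum norm on the other lines. The Green's functions are $G_{2n}=\sum_pG_{2n,p}$, and the problem is to control this sum. Its first-order terms are

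$$
G_{4,1}=V_0,\qquad G_{2,1}(x,y)=K(x,y):=4\int V_0(x,y,x',y')\,C((x',1),(y',0))\,dx'dy',
$$

and $G_{2n,1}=0$ for $n\ge3$.

A *decay operator* $\mathcal D$ multiplies a kernel by a product of coordinate differences of its arguments. Call it *admissible* if it has at most $r_0$ time differences and at most $r$ space differences. Let $|\mathcal D|$ be the number of factors, and put

$$
\upsilon=\sup_{\mathcal D\text{ admissible}}\mu^{|\mathcal D|}\,|\mathcal DV_0|_{1,\infty}.
$$

**Theorem 1** ([1, Theorem V.2]). *There are constants $\varepsilon,M>0$, depending only on $d,r,r_0,U$ and the suprema of the derivatives of $e$ up to order $r+d+1$, with the following properties.*

*(i) If $|V_0|_{1,\infty}\le\varepsilon\mu^d/(g\gamma^2)$, then every $G_{2n}$ exists in the norm $|\cdot|_{1,\infty}$ and is an analytic function of $V_0$.*

*(ii) If $\upsilon\le\varepsilon\mu^d/(g\gamma^2)$, then for every $n\ge1$ and every admissible $\mathcal D$,*

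$$
|\mathcal D(G_{2n}-G_{2n,1})|_{1,\infty}\le\frac{M^n\,g\,\gamma^{6-2n}}{\mu^{d+|\mathcal D|}}\;\upsilon^2 .
$$

The cases $n=1$, $n=2$ and $n\ge3$ are the three estimates of [1], for $G_2-K$, $G_4-V_0$ and $G_{2n}$.

Two points of notation follow the proof in [1]. First, the introduction of [1] puts a factor $(n!)^{-2}$ in (2). The proof there does not, and the assertion $G_4=V_0+O(V_0^2)$ requires its absence. Second, the factor written $C(x',y')$ in the formula for $K$ in [1] has to be read as the contraction of $\bar\psi(x')$ with $\psi(y')$, as above.

### Known proofs

The original proof rests on the abstract renormalization group estimate of the companion paper [2], which has over fifty pages. It uses Wick ordering, the representation of correlation functions by an operator $(1-R)^{-1}$ from [3] (see also [4]), and seminorms with values in formal power series.

The shortest route I know in the later literature combines a tree expansion [5, 6, 7] with the determinant bound of Pedra and Salmhofer [8, Theorem 1.3]. Besides the decay of $C$, it needs four ingredients:

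- an interpolation formula indexed by trees;
- positivity of the interpolation matrices $P$;
- a bound on $\det(P_{ij}\,c(x_i,y_j))$ for all these $P$;
- a count of the trees.

The third does not follow from the usual Gram representation, because $c$ jumps at equal times. In [8] it is proved with chronological products of creation and annihilation operators.

Other convergence proofs use a Hamilton–Jacobi majorant for Polchinski's equation [9], a binary tree expansion of that equation [10], or operator-valued stochastic differential equations [11].

### What is new

The contribution is the proof, which needs none of the four ingredients above. It also uses no Wick ordering, flow equation or field operators. To my knowledge, its two main steps are new.

1. **A product formula that makes the moment bound immediate** (Lemma 2 and Proposition 3). The idea of a closed linear equation for the interacting moments is due to [3], and Lemma 2 is a form of that equation. The new point is to write it with one factor per field, so that the estimate factorizes and nothing has to be counted. The resulting induction is in the spirit of the Kirkwood–Salsburg and Mayer–Montroll equations [12, Chapter 4].

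2. **A proof of the determinant bound by elementary linear algebra** (Lemma 5). The bound itself is known from [8]. Here time ordering makes a matrix triangular, and positivity bounds its singular values from below.

No result of the cited papers is used below.

## 2. Norms

For a tuple $Z=(\zeta_1,\dots,\zeta_m)$ in $\mathcal B$, write $\psi(Z)=\psi(\zeta_1)\cdots\psi(\zeta_m)$. If $S$ is a nonempty tuple, the weight

$$
w(Z|S)=\Big(1+\mu\max_{\zeta\in Z}\min_{\xi\in S}|t_\zeta-t_\xi|\Big)^{r_0}\Big(1+\mu\max_{\zeta\in Z}\min_{\xi\in S}|\mathbf x_\zeta-\mathbf x_\xi|\Big)^{r}
$$

measures how far $Z$ reaches from $S$. We put $w(\emptyset|S)=1$. The weight increases with $Z$ and is unchanged when points of $S$ are added to $Z$. The triangle inequality gives

$$
w(Z|S)\le w(Z|X)\,w(X|S),\qquad
w(X_1\cup\dots\cup X_n\,|\,\xi_1,\dots,\xi_n)\le\prod_i w(X_i|\xi_i).\tag{3}
$$

Everything in Sections 2 and 3 also holds with $w\equiv1$.

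A Grassmann polynomial is a finite sum $F=\sum_m\int F_m(dZ)\,\phi(Z)$, where $F_m$ is an antisymmetric complex measure on $\mathcal B^m$. Define

$$
\|F\|_S=\sum_m\int w(Z|S)\,|F_m|(dZ),
$$

and likewise for polynomials in $\psi$. Antisymmetrizing a kernel does not increase this norm. Hence

$$
\|\phi(T)F\|_S\le\|F\|_S\le w(X|S)\,\|F\|_X\qquad\text{if }T\subset S\text{ and }X\neq\emptyset.\tag{4}
$$

Let $\partial_\xi$ be the left derivative with respect to the field at $\xi$. For $F=V$ or $F=\mathcal G_p$, put

$$
[F]=\sup_\xi\|\partial_\xi F\|_\xi .
$$

## 3. Convergence

In this section $C$ may be any skew-symmetric Borel kernel for which there are $\alpha>0$ and $\beta\ge1$ with

$$
\sup_\xi\int|C(\xi,\eta)|\,w(\eta|\xi)\,d\eta\le\alpha,\qquad
\big|\det\big(C(\xi_i,\eta_j)\big)_{i,j\le m}\big|\le\beta^m\tag{5}
$$

for all $m$ and all points $\xi_i,\eta_j$. Let $V$ be quartic with $[V]<\infty$. Until Corollary 4, assume also that its kernel has bounded support.

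Write $\mathbb EF=\int F(\phi+\psi)\,d\mu_C(\psi)$. On monomials, $\mathbb E$ is defined by

$$
\mathbb E\,e^{\sum_aI_a\psi(\zeta_a)}=\exp\Big(\sum_aI_a\phi(\zeta_a)-\tfrac12\sum_{a,b}I_aI_b\,C(\zeta_a,\zeta_b)\Big),\tag{6}
$$

where the $I_a$ are finitely many auxiliary Grassmann generators. Since $C$ is bounded, $\mathbb E$ extends to polynomials by integration. It treats $\phi$ and all auxiliary generators as constants. The interacting expectation is the formal power series

$$
\langle F\rangle=\frac{\mathbb E(Fe^{\lambda V})}{\mathbb E(e^{\lambda V})}=\sum_{p\ge0}\lambda^p\langle F\rangle_p .
$$

Fix $S=(\xi_1,\dots,\xi_n)$ and auxiliary generators $J_1,\dots,J_n$. Put

$$
\theta(\eta)=\sum_{i=1}^nJ_i\,C(\xi_i,\eta),\qquad
Q_i=\int C(\xi_i,\eta)\,\partial_\eta V\,d\eta,\qquad
W_i=\int_0^1Q_i(\psi+s\theta)\,ds .
$$

The polynomial $Q_i$ is cubic. By (4) and (5),

$$
\|Q_i\|_{\xi_i}\le\alpha[V].\tag{7}
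$$

**Lemma 2 (product formula).**

$$
\Big\langle\prod_{i=1}^n\big(1+J_i\psi(\xi_i)\big)\Big\rangle
=\Big\langle\prod_{i=1}^n\big(1+J_i\phi(\xi_i)+\tfrac12J_i\theta(\xi_i)+\lambda J_iW_i\big)\Big\rangle.\tag{8}
$$

*Proof.* We use the Gaussian translation formula

$$
\mathbb E\Big(e^{\sum_iJ_i\psi(\xi_i)}F(\psi)\Big)=e^{\sum_iJ_i\left(\phi(\xi_i)+\frac12\theta(\xi_i)\right)}\;\mathbb E\,F(\psi+\theta).
$$

For $F=e^{\sum_aI_a\psi(\zeta_a)}$ it is immediate from (6), because the cross term between $I$ and $J$ is $\sum_aI_a\theta(\zeta_a)$. Taking coefficients in $I$ gives it for monomials, and hence for all polynomials.

Apply it, order by order in $\lambda$, to $F=e^{\lambda V}$. The fundamental theorem of calculus gives

$$
V(\psi+\theta)=V(\psi)+\sum_iJ_iW_i .
$$

For any odd elements $O_i$, which may depend on $J$, the products $J_iO_i$ commute and have square zero. Therefore $e^{\sum_iJ_iO_i}=\prod_i(1+J_iO_i)$. Use this on both sides and divide by $\mathbb E(e^{\lambda V})$. ∎

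**Proposition 3 (moment bound).** *Suppose that $\beta=1$ and $128\,\alpha[V]\le1$. Then for every $n\ge1$ and every $S=(\xi_1,\dots,\xi_n)$,*

$$
\sum_{p\ge0}\|\langle\psi(S)\rangle_p\|_S\le3^n .
$$

*Proof.* For a power series $F$ in $\lambda$, let $\|F\|_{S,N}$ be the sum of the norms $\|\cdot\|_S$ of its coefficients of order less than $N$. We prove $\|\langle\psi(S)\rangle\|_{S,N}\le3^{|S|}$ for all $S$, by induction on $N$. For $N=0$ the sum is empty. Assume the bound for $N$.

The coefficient of $J_1\cdots J_n$ on the left of (8) is $\pm\langle\psi(S)\rangle$. On the right, write each $W_i$ as an integral of monomials in $\psi$ and $\theta$. Multiply out the product *without expanding the $\theta$'s*. Apart from its sign and the product of its $n$ scalar coefficients, each term has the form

$$
\Big(\prod_{i\in\Lambda}J_i\Big)\,\theta(\eta_1)\cdots\theta(\eta_m)\;\cdot\;\lambda^\ell\,\phi(T)\,\langle\psi(X)\rangle .
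$$

Here $\Lambda\subset\{1,\dots,n\}$, $T\subset S$ and $X=(X_1,\dots,X_n)$, where $X_i$ lists the arguments of the $\psi$'s taken from the $i$th factor.

The coefficient of $J_1\cdots J_n$ in the first part is zero unless $m=n-|\Lambda|$. In that case it equals

$$
\pm\det\big(C(\xi_i,\eta_j)\big)_{i\notin\Lambda,\ j\le m},
$$

which has modulus at most $1$. The second part satisfies

$$
\|\lambda^\ell\phi(T)\langle\psi(X)\rangle\|_{S,N+1}\le\prod_{i=1}^n3^{|X_i|}\,w(X_i|\xi_i).
$$

If $X$ is empty, this holds because $\langle1\rangle=1$. Otherwise some $W_i$ was chosen, so $\ell\ge1$, and it follows from (4), (3) and the induction hypothesis.

These bounds factorize over $i$, so we may sum over the choices in each factor separately. The first three summands in the $i$th factor of (8) contribute $1$, $1$ and $\frac12$. In $W_i$, each of the three fields of $Q_i$ is either a $\psi$, which costs $3$, or an $s\theta$, which costs at most $1$. By (7), $W_i$ contributes at most $(3+1)^3\alpha[V]\le\frac12$. Thus

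$$
\|\langle\psi(S)\rangle\|_{S,N+1}\le\big(1+1+\tfrac12+\tfrac12\big)^n=3^n.\qquad∎
$$

**Corollary 4.** *Under (5), every quartic $V$ with $[V]<\infty$ satisfies*

$$
[\mathcal G_p]\le27\,\beta[V]\,\big(128\,\alpha\beta[V]\big)^{p-1}\qquad(p\ge1).\tag{9}
$$

*Proof.* First let $\beta=1$ and let $V\neq0$ have bounded support. Both sides of (9) are homogeneous of degree $p$ in $V$, so we may assume $128\,\alpha[V]=1$. Differentiating (2) gives $\partial_\xi\mathcal G_p=\langle\partial_\xi V\rangle_{p-1}$. For each cubic monomial $\psi(X)$ in $\partial_\xi V$, (4) and Proposition 3 give

$$
\|\langle\psi(X)\rangle_{p-1}\|_\xi\le27\,w(X|\xi).
$$

Integrating over $X$ yields $[\mathcal G_p]\le27[V]$, as required.

For general $\beta$, apply this case to $C/\beta$, with $\alpha/\beta$ in place of $\alpha$. The part of $\mathcal G_p$ of degree $2n$ in $\phi$ is homogeneous of degree $2p-n\le2p-1$ in $C$. Returning to $C$ therefore costs at most $\beta^{2p-1}$, which gives (9).

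For general $V$, restrict all four arguments of its kernel to a ball of radius $R$. This does not increase $[V]$. Fix $\xi$ and let $R\to\infty$. Each of the finitely many graphs in $\partial_\xi\mathcal G_p$ converges in total variation, by dominated convergence. The bound (9) passes to the limit by Fatou's lemma. ∎

## 4. The covariance

We now verify (5) for the covariance (1). Put $\kappa=(2\pi)^{-d}\int U$.

**Lemma 5.** *Every $m\times m$ minor of $C$ has modulus at most $(2\kappa)^m$.*

*Proof.* Sort the rows and columns by their index in $\{0,1\}$. A nonzero minor of $C$ is then, up to sign, a product of two minors of $c$ whose sizes add up to $m$. So it suffices to bound $\det(c(x_i,y_j))_{i,j\le m}$.

The kernel $c$ is left-continuous in $t-t'$. By moving the $x_i$ slightly earlier and the $y_j$ slightly later, we may assume that all $2m$ times are distinct. List the $2m$ points in time order as $z_1,\dots,z_{2m}$, and set

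$$
L_{ab}=\kappa\,\delta_{ab}-c(z_a,z_b).
$$

Our determinant is, up to sign, an $m\times m$ minor of $L$. By (1), $L$ is triangular with diagonal $\kappa$, so $\det L=\kappa^{2m}$. Also $L+L^*=\kappa\mathbb 1+H$, where

$$
H_{ab}=\delta_{\sigma_a\sigma_b}\int\frac{d\mathbf k}{(2\pi)^d}\,U(\mathbf k)\,e^{-|t_a-t_b|e(\mathbf k)+i\mathbf k\cdot(\mathbf x_a-\mathbf x_b)} .
$$

The matrix $H$ is positive semidefinite, because $U\ge0$ and

$$
e^{-u|t|}=\int e^{i\omega t}\,\frac{u\,d\omega}{\pi(\omega^2+u^2)}\qquad(u>0).
$$

Hence $|h|\,|Lh|\ge\operatorname{Re}(h^*Lh)\ge\frac\kappa2|h|^2$ for every $h\in\mathbb C^{2m}$.

So the $2m$ singular values of $L$ are all at least $\kappa/2$, and their product is $\kappa^{2m}$. The product of the $m$ largest is therefore at most

$$
\kappa^{2m}/(\kappa/2)^m=(2\kappa)^m .
$$

That product is the operator norm of $\bigwedge^mL$, whose entries are the $m\times m$ minors of $L$. ∎

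The decay estimate is the usual integration by parts. From now on, $\lesssim$ hides constants that depend only on the data listed in Theorem 1.

**Lemma 6.** $\displaystyle\sup_\xi\int|C(\xi,\eta)|\,w(\eta|\xi)\,d\eta\lesssim g\mu^{-d}$.

*Proof.* Write $c(t,\mathbf x)$ for (1) at equal spins, as a function of the difference of its arguments. It vanishes for $t\le0$, so let $t>0$. Put $m=r+d+1$. For multi-indices $|\nu|\le m$,

$$
\big|\partial_{\mathbf k}^\nu\big(U(\mathbf k)e^{-te(\mathbf k)}\big)\big|\lesssim(1+t)^{|\nu|}\,e^{-te(\mathbf k)}\,\mathbf 1_{\operatorname{supp}U}(\mathbf k).
$$

Integrate by parts to bound $(\mu\mathbf x)^\nu c(t,\mathbf x)$, use $\mu(1+t)\le1+\mu t$, and sum over $\nu$. This gives

$$
(1+\mu|\mathbf x|)^m\,|c(t,\mathbf x)|\lesssim(1+\mu t)^m\int_{\operatorname{supp}U}e^{-te(\mathbf k)}\,d\mathbf k .
$$

Since $e(\mathbf k)\ge\mu$ on $\operatorname{supp}U$, we have $(1+\mu t)^{m+r_0}\lesssim e^{te(\mathbf k)/2}$ there. Consequently

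$$
(1+\mu t)^{r_0}(1+\mu|\mathbf x|)^r\,|c(t,\mathbf x)|\lesssim(1+\mu|\mathbf x|)^{-d-1}\int_{\operatorname{supp}U}e^{-te(\mathbf k)/2}\,d\mathbf k .
$$

On the right, the first factor has $\mathbf x$-integral $\lesssim\mu^{-d}$, and the second has $t$-integral $2g$. ∎

## 5. Proof of Theorem 1

Put $\rho=g\mu^{-d}$. By Lemmas 5 and 6, (5) holds with $\beta=\max\{1,2\kappa\}$ and $\alpha\lesssim\rho$, both for the weight $w$ and for the weight $1$.

We first express (9) in the norms of the theorem. Let

$$
|f|_w=\max_j\sup_{z_j}\int|f(Z)|\,w(Z|z_j)\prod_{i\ne j}dz_i .
$$

If $F=\int f\prod_{i=1}^n\bar\phi(x_i)\phi(y_i)$, with $f$ antisymmetric in the $x$'s and in the $y$'s, then $[F]=n|f|_w$. Indeed, the derivative produces $n$ equal terms. Antisymmetrizing over $\mathcal B$ causes no cancellation, because different arrangements of barred and unbarred arguments have disjoint supports. In particular,

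$$
[V]=2|V_0|_w,\qquad |G_{2n,p}|_w\le[\mathcal G_p].
$$

Every coordinate difference is at most twice the largest corresponding distance to $z_j$. So every admissible $\mathcal D$ satisfies

$$
\mu^{|\mathcal D|}\,|\mathcal Df|_{1,\infty}\le2^{r+r_0}|f|_w .
$$

Conversely, for four arguments,

$$
w(Z|z_j)\le\Big(1+\mu\sum_{i\ne j}|t_i-t_j|\Big)^{r_0}\Big(1+\mu\sum_{i\ne j}\sum_{l=1}^d|\mathbf x_{i,l}-\mathbf x_{j,l}|\Big)^r .
$$

Multiplying out gives $|V_0|_w\le4^{r_0}(1+3d)^r\upsilon$.

Corollary 4, applied with each of the two weights, now yields a constant $A\ge1$, depending only on the permitted data, such that

$$
|G_{2n,p}|_{1,\infty}\le A^p\rho^{p-1}|V_0|_{1,\infty}^p,\qquad
\mu^{|\mathcal D|}\,|\mathcal DG_{2n,p}|_{1,\infty}\le A^p\rho^{p-1}\upsilon^p\tag{10}
$$

for all $n,p\ge1$ and all admissible $\mathcal D$. Take $\varepsilon=1/(2A)$ and $M=2A^2$.

**(i)** Each $G_{2n,p}$ is a bounded homogeneous polynomial of degree $p$ in $V_0$. By (10), the series $\sum_pG_{2n,p}$ converges in norm, locally uniformly on the ball $|V_0|_{1,\infty}<1/(A\rho)$. Its sum is therefore analytic there. Since $\gamma\ge1$, this ball contains the closed ball in (i).

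**(ii)** Put $q=A\rho\upsilon$, so that $q\le1/(2\gamma^2)$. A connected graph with $p$ quartic vertices has at least $p-1$ lines, and hence at most $2p+2$ external legs. Thus $G_{2n,p}=0$ for $p<n-1$. Summing (10) over $p\ge\max\{2,n-1\}$ gives

$$
\mu^{|\mathcal D|}\,|\mathcal D(G_{2n}-G_{2n,1})|_{1,\infty}\le2A^2\rho\,\upsilon^2\,q^{\max\{0,\,n-3\}}.\tag{11}
$$

For $n\ge3$ we have $q^{n-3}\le\gamma^{6-2n}$. For $n=1,2$ we have $1\le\gamma^{6-2n}$. In both cases the right side of (11) is at most $M^ng\mu^{-d}\gamma^{6-2n}\upsilon^2$. ∎

## 6. Remarks

**The parameter $\gamma$ is not needed.** Estimate (11) holds whenever $\upsilon\le\varepsilon\mu^d/g$, and (i) holds whenever $|V_0|_{1,\infty}\le\varepsilon\mu^d/g$. This improvement on [1] is also available through the determinant bound of [8].

**The sign of $e$ is not essential.** Suppose only that $|e|\ge\mu$ on $\operatorname{supp}U$. Split $U=U_++U_-$ according to the sign of $e$. Both parts are smooth, and correspondingly $c=c_++c_-$ and $\kappa=\kappa_++\kappa_-$. The kernel $c_-$ is supported on $t\le t'$ and is again left-continuous. The proof of Lemma 6 applies to it with $|t|$ and $|e|$. The proof of Lemma 5 applies with $L_{aa}=\kappa_-$ and $L_{ab}=c_-(z_a,z_b)$ for $a\ne b$. Laplace expansion then bounds the $m\times m$ minors of $c$ by

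$$
\sum_j\binom mj^2(2\kappa_+)^j(2\kappa_-)^{m-j}\le(4\kappa)^m .
$$

So Theorem 1 holds in this case too.
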